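# A short proof that small algebraic integers have finitely many decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Gent proved that an algebraic integer of square-norm less than $2\sqrt e$ has only finitely many decompositions. We give a half-page proof by applying Hadamard's inequality to a Vandermonde matrix. The proof also bounds the number of decompositions in terms of the square-norm alone. This uniform bound improves van Gent's lower bound for the covering radius of the lattice of all algebraic integers.

## 1. Introduction

Write $\overline{\mathbb Z}\subset\overline{\mathbb Q}$ for the ring of algebraic integers. For $\alpha,\beta$ in a number field $L\subset\overline{\mathbb Q}$, put

$$
\langle\alpha,\beta\rangle=\frac1{[L:\mathbb Q]}\sum_{\sigma:L\to\mathbb C}\sigma(\alpha)\overline{\sigma(\beta)},
\qquad \|\alpha\|^2=\langle\alpha,\alpha\rangle .
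$$

This average does not depend on $L$, and it is real because complex conjugation permutes the embeddings $\sigma$. It defines a Galois-invariant inner product on the $\mathbb Q$-vector space $\overline{\mathbb Q}$.

A *decomposition* of $\alpha\in\overline{\mathbb Z}$ is a pair $(\beta,\gamma)\in\overline{\mathbb Z}^2$ with $\alpha=\beta+\gamma$ and $\langle\beta,\gamma\rangle\ge0$. The main theorem of [1] is the following.

**Theorem 1** (van Gent [1, Theorem 1.4]). *If $\alpha\in\overline{\mathbb Z}$ satisfies $\|\alpha\|^2<2\sqrt e$, then $\alpha$ has only finitely many decompositions.*

### Previous work

The only earlier proof I know is van Gent's [1, §§17–19]; see also his thesis [2, Chapter 3]. It produces an auxiliary polynomial that vanishes at every possible $\beta$, in four steps:

1. It gives a sufficient condition for this vanishing in terms of probability measures.
2. It translates that condition into a Gaussian growth bound.
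3. It estimates the volume of a convex body of polynomials obeying the bound.
4. It applies Minkowski's theorem to a lattice of polynomials over an order of $\mathbb Q(\alpha)$.

The resulting bound on the number of decompositions depends on the discriminant of that order.

In the other direction, Chinburg showed that $\alpha$ has infinitely many decompositions if $\|\alpha\|^2>4$ [1, Theorem 1.2]. The range between $2\sqrt e$ and $4$ is left open in [1], and we do not address it.

### What is new

We obtain Theorem 1, with the same constant, from a single inequality.

**Theorem 2.** *Let $a\in\overline{\mathbb Q}$, and let $\beta_1,\dots,\beta_n$ be distinct algebraic integers, with $n\ge1$. Then*

$$
\sum_{i=1}^n\|\beta_i-a\|^2\ \ge\ \frac{\sqrt e}{2}\Big(n-\log n-\frac32\Big).
$$

Besides elementary calculus, the proof uses three textbook facts:

- Vandermonde's determinant formula.
- Hadamard's inequality: the absolute value of a complex determinant is at most the product of the Euclidean lengths of its rows.
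- The field norm of a nonzero algebraic integer is a nonzero rational integer.

It needs none of the four steps above and no result from [1]. Section 2 contains the whole proof. Section 3 gives two consequences that go beyond [1]: an explicit bound on the number of decompositions that is independent of the field $\mathbb Q(\alpha)$, and a better lower bound for the covering radius of $\overline{\mathbb Z}$.

### Sources of the method

Playing the integrality of a discriminant against an analytic upper bound is the classical method of Schur [3] and Fekete [4]. The constant $\sqrt e/2$ already occurs in Schur's work on integer polynomials with zeros in the unit disc [3, Satz XIII]; see [5]. Hadamard's inequality was applied to discriminants by Mahler [6], among others. The normalization $z^k/\sqrt{k!}$ is familiar from the Ginibre ensemble [7], and I claim no novelty for inequality (1) below.

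The contribution here is to apply this method to an arbitrary finite set of decompositions, one embedding at a time. The centre $a$ cancels from the discriminant, so its arithmetic plays no role. The logarithm of the upper bound is affine in the squared distances, so averaging over the embeddings produces exactly the norm $\|\cdot\|$.

## 2. The proof

**Proof of Theorem 2.** Put $P=0!\,1!\cdots(n-1)!$. For $z_1,\dots,z_n\in\mathbb C$, consider the matrix

$$
\Big(z_i^k/\sqrt{k!}\Big)_{1\le i\le n,\ 0\le k\le n-1}.
$$

Its determinant is $P^{-1/2}\prod_{i<j}(z_j-z_i)$. Its $i$-th row has squared length $\sum_{k<n}|z_i|^{2k}/k!\le e^{|z_i|^2}$. Hadamard's inequality therefore gives

$$
\prod_{i<j}|z_i-z_j|^2\ \le\ P\exp\Big(\sum_i|z_i|^2\Big). \tag{1}
$$

Let $L$ be a number field containing $a$ and all the $\beta_i$. Put $\Delta=\prod_{i<j}(\beta_i-\beta_j)^2$ and $t=n/\sqrt e$. For each embedding $\sigma:L\to\mathbb C$, apply (1) to $z_i=\sqrt t\,\sigma(\beta_i-a)$ and take logarithms:

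$$
\binom n2\log t+\log|\sigma(\Delta)|\ \le\ \log P+t\sum_i|\sigma(\beta_i-a)|^2 .
$$

Since $\Delta$ is a nonzero algebraic integer, $\sum_\sigma\log|\sigma(\Delta)|=\log|N_{L/\mathbb Q}(\Delta)|\ge0$. Averaging over $\sigma$ gives

$$
t\sum_i\|\beta_i-a\|^2\ \ge\ \binom n2\log t-\log P. \tag{2}
$$

The function $(n-x)\log x$ vanishes at $1$ and at $n$, and it is concave, with second derivative $-(n+x)/x^2$. The trapezoid rule therefore underestimates its integral:

$$
\log P=\sum_{j=1}^{n}(n-j)\log j\ \le\ \int_1^n(n-x)\log x\,dx=\frac{n^2}2\log n-\frac34n^2+n-\frac14 .
$$

Substitute this and $\log t=\log n-\frac12$ into (2), and discard the positive term $\frac14$:

$$
\frac n{\sqrt e}\sum_i\|\beta_i-a\|^2
\ \ge\ \frac{n(n-1)}2\Big(\log n-\frac12\Big)-\frac{n^2}2\log n+\frac34n^2-n
\ =\ \frac n2\Big(n-\log n-\frac32\Big).
$$

Multiplying by $\sqrt e/n$ finishes the proof. ∎

**Proof of Theorem 1.** Let $(\beta_i,\alpha-\beta_i)$, for $1\le i\le n$, be distinct decompositions of $\alpha$. Then the $\beta_i$ are distinct, and

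$$
\|\beta_i-\alpha/2\|^2=\tfrac14\|\alpha\|^2-\langle\beta_i,\alpha-\beta_i\rangle\le\tfrac14\|\alpha\|^2 . \tag{3}
$$

Theorem 2 with $a=\alpha/2$ gives

$$
\|\alpha\|^2\ \ge\ 2\sqrt e\,\Big(1-\frac{\log n+3/2}{n}\Big).
$$

The right side tends to $2\sqrt e$ as $n\to\infty$. Hence $n$ is bounded if $\|\alpha\|^2<2\sqrt e$. ∎

## 3. Two further consequences

This section is not needed for Theorem 1. For $0<\varepsilon\le1$, put

$$
B(\varepsilon)=\frac{1+2\log(2/\varepsilon)}{\varepsilon}.
$$

**Corollary 3.** *Let $0<\varepsilon\le1$.*

*(i) For every $a\in\overline{\mathbb Q}$, at most $B(\varepsilon)$ algebraic integers $\beta$ satisfy $\|\beta-a\|^2\le(1-\varepsilon)\sqrt e/2$. Each of them has degree at most $B(\varepsilon)$ over $\mathbb Q(a)$.*

*(ii) Every $\alpha\in\overline{\mathbb Z}$ with $\|\alpha\|^2\le2\sqrt e\,(1-\varepsilon)$ has at most $B(\varepsilon)$ decompositions. Each of them lies in an extension of $\mathbb Q(\alpha)$ of degree at most $B(\varepsilon)$.*

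**Proof.** Suppose the ball in (i) contains $n\ge1$ distinct algebraic integers. Theorem 2 gives $\varepsilon n\le\log n+\frac32$. The inequality $\log x\le x-1$ at $x=\varepsilon n/2$ gives

$$
\log n\le\frac{\varepsilon n}2-1+\log\frac2\varepsilon .
$$

Together these yield $\varepsilon n/2\le\frac12+\log(2/\varepsilon)$, that is, $n\le B(\varepsilon)$.

By Galois invariance, if the ball contains $\beta$, then it contains all conjugates of $\beta$ over $\mathbb Q(a)$. This gives the degree bound. Part (ii) follows from (i) and (3). ∎

The *covering radius* of $\overline{\mathbb Z}$ is

$$
\rho=\sup_{a\in\overline{\mathbb Q}}\ \inf_{\beta\in\overline{\mathbb Z}}\|\beta-a\| .
$$

In [1], $a$ ranges over the completion of $\overline{\mathbb Q}$, which gives the same value by density. It is shown in [1, §13] that $2^{-1/4}\le\rho\le1$, where $2^{-1/4}=0.840\ldots$. Because Corollary 3 is uniform in $a$, we can raise the lower bound.

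**Corollary 4.** *We have $\rho\ge(e/4)^{1/4}=0.907\ldots$.*

**Proof.** Fix $0<\varepsilon\le1$ and put $s=(1-\varepsilon)\sqrt e/2$, so that $s<1$. Choose an integer $m>B(\varepsilon)$ and a prime $p\equiv3\pmod4$ with $p>m^4$. Put $a=\sqrt p/m$. The ring of integers of $\mathbb Q(a)$ is $\mathbb Z[\sqrt p]$.

Suppose $\beta\in\overline{\mathbb Z}$ satisfies $\|\beta-a\|^2\le s$. By Corollary 3, it has $n<m$ conjugates over $\mathbb Q(a)$. Their sum is $u+v\sqrt p$ for some $u,v\in\mathbb Z$. Each conjugate is within distance $\sqrt s$ of $a$, and by the triangle inequality so is their mean. Since $0<n<m$, the integer $vm-n$ is nonzero. Therefore

$$
s\ \ge\ \Big\|\frac{u+v\sqrt p}{n}-\frac{\sqrt p}{m}\Big\|^2
=\frac{u^2}{n^2}+\frac{p\,(vm-n)^2}{n^2m^2}\ \ge\ \frac p{m^4}>1,
$$

a contradiction. Hence $\rho^2\ge s$. Letting $\varepsilon\to0$ gives $\rho^2\ge\sqrt e/2$. ∎
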